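\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newenvironment{proof}{\vspace{3pt}\textsc{Proof:}\quad }
                       {\hfill \hbox{q.e.d.}\vspace{3pt}}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\J{{\mathcal J}}
\def\P{{\mathcal P}}
\def\AA{\mathbf{A}}
\def\JJ{\mathbf{J}}
\def\FF{\mathbf{F}}
\def\GG{\mathbf{G}}
\def\sub{\subseteq}
\def\overlap{\between}
\def\comp{\succ}
\def\imp{\Rightarrow}
\def\never{\mathsf{never}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\|#1\|}

\title{All uniform Galois connections\\ between closure and interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
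\maketitle

\begin{abstract}
We determine, intuitionistically, all Galois connections between closure and
interior operators which commute with inverse images. They correspond
bijectively to the nuclei on truth values, and the connection of Ciraulo and
Sambin is the least of them. For each one, we find the exact conditions on a
set under which it restricts to a duality. We also show that the theorem of
Ciraulo and Sambin cannot be proved in the predicative set theory CZF.
\end{abstract}

\bigskip

Classically, complementation turns an interior operator $\J$ into a closure
operator $-\J-$. This gives an order-reversing bijection between the two kinds
of operators on any set.

Intuitionistically the bijection is lost, and Ciraulo and Sambin \cite{CS}
found a substitute for it. They associate with $\J$ the greatest closure
operator $\AA(\J)$ compatible with it, and with a closure operator $\A$ the
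greatest compatible interior operator $\JJ(\A)$. Their main theorem says that
$\A\sub\AA(\J)$ if and only if $\J\sub\JJ(\A)$. They also show that each of the
equations $\AA\JJ=id$ and $\JJ\AA=id$, if assumed on all sets, is equivalent to
the law of excluded middle (LEM). Later work has described compatibility in
terms of suplattices \cite{CV,CKM} and has studied the composites of closure
and interior \cite{kuratowski}; a recent survey of compatibility and positivity
is \cite{MS}. As far as we know, the question of which other Galois connections
exist has not been addressed.

We answer it for the connections that are \emph{uniform}, that is, which
commute with inverse images along functions, as the classical correspondence
does. Our main result (proposition~\ref{classification}) is that uniform Galois
connections are in bijection with the nuclei $j$ on truth values. The one given
by $j$ sends $\J$ to
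$$\AA_j(\J)\ =\bigwedge_{jq\,=\,q}-_q\,\J\,-_q\ ,
\qquad\textrm{where }\ -_qU=\{x\ |\ x\in U\imp q\}.$$
The theorem of \cite{CS} is the existence half of the case $j=id$. The operator
$-\J-$ is the case $j=\neg\neg$.

Section~\ref{section preliminaries} fixes notation. In
section~\ref{section Galois}, we construct the connections and prove that there
are no others.

In section~\ref{section dualities}, we determine for which $j$ and on which
sets the two maps are inverse to each other on their natural domains. This
yields an intuitionistically valid duality for every truth value. For $j=id$,
it replaces the two counterexamples of \cite{CS} by necessary and sufficient
conditions on the set.

Section~\ref{counterexamples} contains two limitations. If a topology with an
inhabited proper open subset is determined by its closure operator, then LEM
holds. Moreover, LEM follows from the existence of \emph{any} order-reversing
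isomorphism between closure and interior operators on an inhabited set.

The construction in \cite{CS} is impredicative, and it is made predicative
there in two special cases. We prove in section~\ref{section predicative} that
this cannot be done in general: in CZF, existence is unprovable for $\JJ$
already on a set with one element, and for $\AA$ on a set with two.

\section{Operators on subsets and truth values}\label{section preliminaries}

We follow the notation of \cite{CS}. Up to the end of
section~\ref{counterexamples} we reason in an intuitionistic set theory with
powersets, such as IZF, and we use no choice principle.

Let $1=\{0\}$ and $\Omega=Pow(1)$. We identify a proposition with its truth
value in $\Omega$. So $0$ is false, $1$ is true and inclusion is implication.
For $U,V\sub S$, the formula $U\overlap V$ means that $U\cap V$ is inhabited.
For $p,q\in\Omega$ we put
$$U|_p\stackrel{def}{=}\{x\in U\ |\ p\}\qquad\textrm{and}\qquad
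-_qU\stackrel{def}{=}\{x\in S\ |\ x\in U\imp q\}.$$
Thus $-_0$ is the pseudo-complement $-$.\footnote{Letting an arbitrary
proposition play the role of falsity is the idea of Friedman's translation
\cite{friedman}.} By unfolding definitions, one gets
\begin{equation}\label{eq symmetry}
U\sub-_qV\quad\Longleftrightarrow\quad(U\overlap V\imp q)
\quad\Longleftrightarrow\quad V\sub-_qU .
\end{equation}

An \emph{operator} on $S$ is a map from $Pow(S)$ to itself. Operators are
ordered by pointwise inclusion. A monotone and idempotent operator is a
\emph{saturation} (or closure operator) if it contains $id$, and a
\emph{reduction} (or interior operator) if it is contained in $id$. Saturations
form a complete lattice $SAT(S)$ in which meets are pointwise; the empty meet
$\top$ has constant value $S$. Reductions form a complete lattice $RED(S)$ in
which joins are pointwise; the empty join $\bot$ has constant value
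$\emptyset$.

We often define an operator through the family $Fix$ of its fixed points.
Saturations correspond in this way to families closed under intersections, and
the order is reversed. Reductions correspond to families closed under unions,
and the order is preserved. A reduction is \emph{topological} if its fixed
points are also closed under finite intersections, including $S$. Every family
$\P\sub Pow(S)$ gives a saturation
$\A_\P U=\bigcap\{F\in\P\ |\ U\sub F\}$, and
\begin{equation}\label{eq generated}
\A\sub\A_\P\quad\Longleftrightarrow\quad\P\sub Fix(\A)
\end{equation}
for every saturation $\A$.

\subsection{Nuclei}

A \emph{nucleus} is a saturation $j$ on the set $1$, that is, a monotone map
$j:\Omega\to\Omega$ such that $p\imp jp$ and $jjp\imp jp$ (see
\cite{fourman}). From $jp$ and $p\imp jq$ one can infer $jq$. In other words,
\emph{while proving a statement of the form $jq$, one may replace a hypothesis
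$jp$ by $p$}. We shall use this rule without comment. It shows, for instance,
that $j$ preserves conjunction.

We write $\Omega_j$ for $Fix(j)$. Then
\begin{equation}\label{eq j}
jp\quad\Longleftrightarrow\quad
(\forall q\in\Omega_j)\big((p\imp q)\imp q\big),
\end{equation}
as one sees by taking $q=jp$ (compare \cite{aczel}). For $U\sub S$ we put
$jU=\{x\in S\ |\ j(x\in U)\}$.

Every $r\in\Omega$ gives three nuclei, which send $p$ to $r\vee p$, to
$r\imp p$ and to
$$b_r\,p\stackrel{def}{=}\big((p\imp r)\imp r\big).$$
Those of the form $b_r$ are called \emph{Boolean}. Note that $b_0=\neg\neg$
and $b_r0=r$. Under LEM the only nuclei are $id$ and $\top$.

\begin{lemma}\label{lemma Boolean}
A nucleus $j$ is Boolean if and only if $j\big(p\vee(p\imp j0)\big)$ holds for
all $p\in\Omega$.
\end{lemma}
\begin{proof}
For $j=b_r$ the formula is an intuitionistic tautology. Conversely, assume it
and put $r=j0$. Then $j\sub b_r$ by (\ref{eq j}). To derive $jp$ from $b_rp$,
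we may assume $p$ or $p\imp r$. In the first case $jp$ is clear. In the second
we get $r$, that is $j0$, and hence $jp$.
\end{proof}

\section{Uniform Galois connections between saturations and reductions}
\label{section Galois}

\subsection{Compatibility relative to a nucleus}

\begin{definition}
Let $j$ be a nucleus, $\A\in SAT(S)$ and $\J\in RED(S)$. A subset $Z\sub S$
\emph{$j$-splits} $\A$ if
$$\A U\overlap Z\quad\Longrightarrow\quad j(U\overlap Z)$$
for all $U\sub S$. We say that $\A$ is \emph{$j$-compatible} with $\J$, and we
write $\A\comp_j\J$, if every fixed point of $\J$ $j$-splits $\A$.
\end{definition}

For $j=id$ these are the notions of splitting and compatibility used in
\cite{CS}. The next lemma reduces them to a statement about
complements.\footnote{A subset $Z$ which $j$-splits $\A$ gives a
join-preserving map $F\mapsto j(F\overlap Z)$ from $Fix(\A)$ to $\Omega_j$. For
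$j=id$, this is the point of view of \cite{CV}. The use of all truth values $q$
in place of $0$ alone has a pointfree precedent in the weakly closed sublocales
of \cite{johnstone}.}

\begin{lemma}\label{lemma splitting}
A subset $Z$ $j$-splits $\A$ if and only if $-_qZ\in Fix(\A)$ for every
$q\in\Omega_j$.
\end{lemma}
\begin{proof}
Let $Z$ $j$-split $\A$ and let $q\in\Omega_j$. If $\A(-_qZ)\overlap Z$, then
$j(-_qZ\overlap Z)$, hence $jq$, hence $q$. So $\A(-_qZ)\sub-_qZ$ by
(\ref{eq symmetry}). Conversely, given $U$, put $q=j(U\overlap Z)$. Then
$U\sub-_qZ$, and so $\A U\sub-_qZ$. This says that $\A U\overlap Z$ implies
$q$.
\end{proof}

\subsection{The construction of $\AA_j$ and $\JJ_j$}

For $\J\in RED(S)$ and $\A\in SAT(S)$, we put
\begin{eqnarray}
\AA_j(\J)\,U & \stackrel{def}{=} &
\{a\in S\ |\ (\forall V\in Fix(\J))\,(a\in V\imp j(U\overlap V))\},
\label{eq def A}\\
\JJ_j(\A)\,V & \stackrel{def}{=} &
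\bigcup\{Z\sub V\ |\ Z\ j\textrm{-splits }\A\}.\label{eq def J}
\end{eqnarray}
For $j=id$ these are the operators $\AA(\J)$ and $\JJ(\A)$ of \cite{CS}, and
in that case we omit the subscript.

\begin{proposition}\label{prop Galois}
For every nucleus $j$, the operator $\AA_j(\J)$ is a saturation, $\JJ_j(\A)$ is
the reduction whose fixed points are the subsets that $j$-split $\A$, and
$$\A\sub\AA_j(\J)\quad\Longleftrightarrow\quad\A\comp_j\J
\quad\Longleftrightarrow\quad\J\sub\JJ_j(\A).$$
Moreover, $\AA_j(\J)=\bigwedge_{q\in\Omega_j}-_q\,\J\,-_q$.
\end{proposition}
\begin{proof}
Let $\P=\{-_qV\ |\ V\in Fix(\J),\ q\in\Omega_j\}$. By (\ref{eq symmetry}),
$a\in\A_\P U$ holds if and only if
\begin{equation}\label{eq two quantifiers}
(U\overlap V\imp q)\ \Longrightarrow\ (a\in V\imp q)
\end{equation}
for all $V\in Fix(\J)$ and $q\in\Omega_j$. Fix $V$ and quantify over $q$. By
(\ref{eq j}), the result is $a\in V\imp j(U\overlap V)$. So $\AA_j(\J)=\A_\P$,
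which is a saturation. The first equivalence now follows from
(\ref{eq generated}) and lemma~\ref{lemma splitting}.

Next, fix $q$ in (\ref{eq two quantifiers}) and quantify over $V$. The
antecedent says that $V\sub-_qU$. So the result is $a\in\J(-_qU)\imp q$, that
is, $a\in-_q\J-_qU$. This proves the last formula.

Finally, a subset which overlaps a union overlaps one of its members. Hence the
subsets that $j$-split $\A$ are closed under unions, and (\ref{eq def J}) is
the corresponding reduction. The second equivalence follows.
\end{proof}

For a Boolean nucleus a single value of $q$ is enough. Indeed, for $j=b_r$ the
condition in (\ref{eq def A}) is (\ref{eq two quantifiers}) with $q=r$, and so
$\AA_{b_r}(\J)=-_r\J-_r$. In particular, $\AA_{\neg\neg}(\J)=-\J-$. Thus the
two usual constructive definitions of closure, by adherent points and by
pseudo-complements (see \cite{kuratowski}), belong to one family.

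\subsection{The classification}

Let $f:S\to T$ be a function, $\A\in SAT(T)$ and $\J\in RED(T)$. The
\emph{induced} operators $f^*\A\in SAT(S)$ and $f^*\J\in RED(S)$ have as fixed
points the inverse images of the fixed points of $\A$ and of $\J$,
respectively. Explicitly, $(f^*\A)U=f^{-1}\A(fU)$. When $f$ is an inclusion,
these are the familiar operators of a subspace.

\begin{definition}\label{def uniform}
A \emph{uniform Galois connection} $(\FF,\GG)$ assigns to every set $S$ two
maps $\FF_S:RED(S)\to SAT(S)$ and $\GG_S:SAT(S)\to RED(S)$ such that:
\begin{enumerate}
\item $\A\sub\FF_S(\J)$ if and only if $\J\sub\GG_S(\A)$;
\item $\FF_S(f^*\J)=f^*\FF_T(\J)$ for every function $f:S\to T$ and every
$\J\in RED(T)$.
\end{enumerate}
\end{definition}

Some condition like 2 is needed even classically, since on a single set one can
twist $-\J-$ by any permutation. Condition 1 implies that $\FF_S$ determines
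$\GG_S$ and that $\FF_S$ sends joins to meets.

For $V\sub S$, let $\gen V$ be the least reduction which fixes $V$. It is given
by $\gen VW=\{x\in V\ |\ V\sub W\}$, and its fixed points are the subsets
$V|_p$ with $p\in\Omega$. Hence
\begin{equation}\label{eq generators}
f^*\gen V=\gen{f^{-1}V}\qquad\textrm{and}\qquad
\J=\bigvee_{V\in Fix(\J)}\gen V .
\end{equation}

\begin{lemma}\label{lemma rigidity}
Let $(\FF,\GG)$ be a uniform Galois connection and let $j$ be the nucleus
$\FF_1(id)$. Then, for every set $S$ and every $V\sub S$,
$$Fix(\FF_S\gen V)=\{-_qV\ |\ q\in\Omega_j\}.$$
\end{lemma}
\begin{proof}
We start with $S=1$. For $p\in\Omega$, the reduction $\gen p$ sends $u$ to
$p\wedge u$. So it is the join of the family with constant value $id$ indexed
by the set $p$. Therefore $\FF_1\gen p$ is the meet of the family with constant
value $j$ indexed by $p$, that is,
\begin{equation}\label{eq on 1}
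(\FF_1\gen p)\,u\ =\ (p\imp ju).
\end{equation}

Next we take $S=\Omega$ and $V=\{1\}$. Put $M=Fix(\FF_\Omega\gen{\{1\}})$. For
$p\in\Omega$, let $e_p:1\to\Omega$ be the function with value $p$. Then
$e_p^{-1}\{1\}=p$, and $e_p^{-1}m$ is the truth value of $p\in m$ for every
$m\sub\Omega$. By uniformity and (\ref{eq generators}),
\begin{equation}\label{eq fibres}
Fix(\FF_1\gen p)=\{(p\in m)\ |\ m\in M\}.
\end{equation}
The case $p=1$ gives $\Omega_j=\{(1\in m)\ |\ m\in M\}$. Now let $m\in M$ and
let $q\in\Omega_j$ be the truth value of $1\in m$. By (\ref{eq on 1}) and
(\ref{eq fibres}), for every $p$ we have
$$p\in m\quad\Longleftrightarrow\quad\big(p\imp j(p\in m)\big).$$
Under the hypothesis $p$ we have $p=1$, and so $j(p\in m)=jq=q$. Hence $p\in m$
is equivalent to $p\imp q$, which means that $m=-_q\{1\}$. Since every
$q\in\Omega_j$ arises from some $m\in M$, we obtain
$M=\{-_q\{1\}\ |\ q\in\Omega_j\}$.

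Finally, let $V\sub S$ be arbitrary and let $\chi:S\to\Omega$ be its
characteristic function. Then $\gen V=\chi^*\gen{\{1\}}$ and
$\chi^{-1}(-_q\{1\})=-_qV$. The claim follows by uniformity.
\end{proof}

\begin{proposition}\label{classification}
For every nucleus $j$, the pair $(\AA_j,\JJ_j)$ is a uniform Galois connection.
Every uniform Galois connection $(\FF,\GG)$ is of this form for exactly one
nucleus, namely $j=\FF_1(id)$.
\end{proposition}
\begin{proof}
Condition 1 of definition~\ref{def uniform} is proposition~\ref{prop Galois}.
As for condition 2, $a\in\AA_j(f^*\J)U$ means that $f(a)\in V$ implies
$j(U\overlap f^{-1}V)$, for all $V\in Fix(\J)$. Since $U\overlap f^{-1}V$ is
equivalent to $fU\overlap V$, this says that $f(a)\in\AA_j(\J)(fU)$, as
required. On the set $1$, formula (\ref{eq def A}) gives $\AA_j(id)=j$. So $j$
is determined by $\AA_j$.

Now let $(\FF,\GG)$ be uniform and put $j=\FF_1(id)$.
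Lemma~\ref{lemma rigidity} applies to both $\FF$ and $\AA_j$, with the same
nucleus. Hence they agree on every $\gen V$. Both send joins to meets, so they
agree on every $\J$ by (\ref{eq generators}). Then also $\GG=\JJ_j$.
\end{proof}

\begin{corollary}
Let $(\FF,\GG)$ be a uniform Galois connection. Then:
\begin{enumerate}
\item $\AA(\J)\sub\FF_S(\J)$ and $\JJ(\A)\sub\GG_S(\A)$ for all $\J\in RED(S)$
and $\A\in SAT(S)$;
\item $(\FF,\GG)=(\AA,\JJ)$ if and only if $\FF_1(id)=id$;
\item $\FF_S(\J)\sub-\J-$ for all $S$ and $\J$ if and only if
$\FF_1(id)\emptyset=\emptyset$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $j\sub k$, then $\AA_j(\J)\sub\AA_k(\J)$ and $\JJ_j(\A)\sub\JJ_k(\A)$ by
(\ref{eq def A}) and (\ref{eq def J}). Conversely, the first inclusion for
$\J=id$ on $1$ is $j\sub k$. Now apply proposition~\ref{classification}, and
note that $id$ is the least nucleus and that $j\sub\neg\neg$ is equivalent to
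$j0=0$.
\end{proof}

So the connection of \cite{CS} is characterized without any mention of
compatibility. It is the only uniform one which sends the discrete interior to
the discrete closure.

\section{Stable operators and dualities}\label{section dualities}

As for any Galois connection, $\A\sub\AA_j\JJ_j(\A)$ and
$\J\sub\JJ_j\AA_j(\J)$. Equality can hold only for operators which do not
distinguish between a subset $U$ and $jU$, in the following sense.

\begin{definition}
A saturation $\A$ is \emph{$j$-stable} if $jF=F$ for all $F\in Fix(\A)$. A
reduction $\J$ is \emph{$j$-stable} if $V\in Fix(\J)$ and $jV=jW$ imply
$W\in Fix(\J)$.
\end{definition}

For $j=id$ all saturations and reductions are stable.

\begin{lemma}\label{lemma stable}
The operators $\AA_j(\J)$ and $\JJ_j(\A)$ are always $j$-stable.
\end{lemma}
\begin{proof}
If $j(a\in\AA_j(\J)U)$ and $a\in V\in Fix(\J)$, then $j(U\overlap V)$. So
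$\AA_j(\J)$ is $j$-stable. Now let $V$ $j$-split $\A$ and let $jV=jW$. From
$\A U\overlap W$ we get in turn $j(\A U\overlap V)$, $j(U\overlap V)$ and
$j(U\overlap W)$. So $W$ $j$-splits $\A$ too.
\end{proof}

\subsection{Recovering a closure from its interior}

The counterexample in the next proof is a relativization of the one used in
\cite{CS} for $j=id$ and $S=1$.

\begin{proposition}\label{prop saturations}
For a nucleus $j$ and a set $S$, the following are equivalent:
\begin{enumerate}
\item $\AA_j\JJ_j(\A)=\A$ for every $j$-stable $\A\in SAT(S)$;
\item if $S$ is inhabited, then $j$ is Boolean.
\end{enumerate}
\end{proposition}
\begin{proof}
(1$\imp$2) Let $a\in S$ and $p\in\Omega$. Put $d=\big(p\vee(p\imp j0)\big)$ and
consider the $j$-stable saturation $\A U=j(U\cup S|_d)$. Let $Z$ be a subset
which contains $a$ and $j$-splits $\A$. If $d$ holds, then
$\A\emptyset\overlap Z$, and so $j0$. Thus $d\imp j0$. This gives $p\imp j0$,
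hence $d$, hence $j0$. So $j(\emptyset\overlap Z)$ holds for every such $Z$,
that is, $a\in\AA_j\JJ_j(\A)\emptyset$. By 1 we get $a\in\A\emptyset$, which is
$jd$. Now apply lemma~\ref{lemma Boolean}.

(2$\imp$1) Let $a\in\AA_j\JJ_j(\A)U$. Then $S$ is inhabited, so $j=b_r$ for
some $r$. Put $F=\A U$ and $Z=-_rF$. By stability, $-_rZ=jF=F$. We check that
$Z$ $j$-splits $\A$. If $W\overlap Z\imp r$, then $W\sub F$, hence
$\A W\sub F$, that is, $\A W\overlap Z\imp r$. Therefore $\A W\overlap Z$
implies $b_r(W\overlap Z)$, as claimed.

Now assume $a\in Z$. Then $b_r(U\overlap Z)$ holds by the choice of $a$. Also
$U\overlap Z\imp r$, because $U\sub F$. So $r$ holds. We have proved that
$a\in-_rZ=\A U$.
\end{proof}

\subsection{Recovering an interior from its closure}

We begin with a way of removing fixed points from a reduction without changing
its closure.

\begin{lemma}\label{lemma thinning}
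Let $\J\in RED(S)$ be $j$-stable and let $p\in\Omega$. The subsets
$V\in Fix(\J)$ which satisfy
\begin{equation}\label{eq thinning}
V\textrm{ is inhabited}\quad\Longrightarrow\quad
j\big(p\vee(p\imp\J S\sub jV)\big)
\end{equation}
are the fixed points of a $j$-stable reduction $\J^p$. It is topological if
$\J$ is, and $\AA_j(\J^p)=\AA_j(\J)$.
\end{lemma}
\begin{proof}
An inhabited union has an inhabited member, and the consequent of
(\ref{eq thinning}) is monotone in $V$. So the family is closed under unions.
Let $V$ belong to it and let $jV=jW$. Then $W\in Fix(\J)$. If $W$ is inhabited,
then $j(V\textrm{ is inhabited})$, and so the consequent holds for $V$, and
hence for $W$. Thus $\J^p$ is $j$-stable.

The set $S$ satisfies (\ref{eq thinning}). If $V$ and $W$ satisfy it and
$V\cap W$ is inhabited, we may assume that either $p$ holds or $p$ implies
$\J S\sub jV\cap jW=j(V\cap W)$. So $V\cap W$ satisfies it too. Hence $\J^p$ is
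topological if $\J$ is.

Since $\J^p\sub\J$, we have $\AA_j(\J)\sub\AA_j(\J^p)$. Conversely, let
$a\in\AA_j(\J^p)U$ and $a\in V\in Fix(\J)$. We must prove $j(U\overlap V)$. The
subset $V'=V\cup(\J S)|_p$ is fixed by $\J$, and $p$ implies $\J S\sub V'$. So
$V'\in Fix(\J^p)$, and therefore $j(U\overlap V')$. Thus we may assume
$U\overlap V$ or $p$. In the first case we are done. In the second,
$\J^p=\J$, and $j(U\overlap V)$ follows from the hypothesis on $a$.
\end{proof}

\begin{proposition}\label{prop reductions}
For a nucleus $j$ and a set $S$, the following are equivalent:
\begin{enumerate}
\item $\JJ_j\AA_j(\J)=\J$ for every $j$-stable $\J\in RED(S)$;
\item $\AA_j$ is injective on the $j$-stable topological reductions on $S$;
\item $j\big(p\vee(p\imp S\sub j\{a\})\big)$ holds for all $a\in S$ and
$p\in\Omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1$\imp$2) is clear.

(2$\imp$3) The reduction $id$ is topological and $j$-stable. By
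lemma~\ref{lemma thinning} and 2, we get $id^{\,p}=id$. So $V=\{a\}$ satisfies
(\ref{eq thinning}) with $\J=id$, which is 3.

(3$\imp$1) Let $Z$ $j$-split $\AA_j(\J)$. We must show that $Z\in Fix(\J)$. It
is enough to prove $Z\sub j(\J Z)$, for then $jZ=j(\J Z)$ and stability
applies. So fix $a\in Z$ and put
$$w=j(a\in\J Z),\qquad e=(S\sub j\{a\}),\qquad U=-_wZ .$$
Our aim is $w$. Note that $e$ implies $S\sub jZ$. Note also that
\begin{equation}\label{eq star}
a\in V\in Fix(\J)\ \textrm{ and }\ V\sub jZ\quad\Longrightarrow\quad w .
\end{equation}
In fact, these hypotheses give $j(V\cap Z)=jV$. So $V\cap Z$ is fixed by $\J$,
and $a\in V\cap Z\sub\J Z$.

We claim that $a\in\AA_j(\J)U$. Let $a\in V\in Fix(\J)$, and let $s$ be the
proposition $(\exists x\in V)(x\in Z\imp e)$. To prove $j(U\overlap V)$ we may
assume, by 3, either $s$ or $s\imp e$.

Assume $s$, with witness $x\in V$. If $x\in Z$, then $e$ holds, so $V\sub jZ$,
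and $w$ follows by (\ref{eq star}). Thus $x\in U\cap V$.

Assume $s\imp e$, and let $x\in V$. To prove $j(x\in Z)$ we may assume, by 3
again, either $x\in Z$ or $x\in Z\imp e$. The second alternative gives $s$,
hence $e$, hence $x\in jZ$. So $V\sub jZ$, and $w$ holds by (\ref{eq star}).
Then $U=S$ and $a\in U\cap V$.

This proves the claim, so $\AA_j(\J)U\overlap Z$. Since $Z$ $j$-splits
$\AA_j(\J)$, we obtain $j(U\overlap Z)$. But $U\overlap Z$ implies $w$, and
$jw=w$. Hence $w$ holds.
\end{proof}

\subsection{The dualities}

\begin{corollary}
Let $S$ be inhabited. The maps $\AA_j$ and $\JJ_j$ are mutually inverse between
$j$-stable reductions and $j$-stable saturations on $S$ if and only if $j$ is
Boolean. In particular, for every $r\in\Omega$, the map
$\J\mapsto-_r\J-_r$ is an order-reversing isomorphism from $b_r$-stable
reductions to $b_r$-stable saturations.
\end{corollary}
\begin{proof}
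Use lemma~\ref{lemma stable} and propositions~\ref{prop saturations} and
\ref{prop reductions}. A Boolean nucleus satisfies condition 3 of the latter by
lemma~\ref{lemma Boolean}, because $j0$ implies $S\sub j\{a\}$.
\end{proof}

The nucleus $id$ is Boolean precisely when LEM holds. So the case $j=id$ of the
two propositions reads as follows.

\begin{corollary}\label{corollary id}
For every set $S$:
\begin{enumerate}
\item $\AA\JJ$ is the identity on $SAT(S)$ if and only if LEM follows from $S$
being inhabited;
\item $\JJ\AA$ is the identity on $RED(S)$ if and only if
$p\vee(p\imp S=\{a\})$ for all $a\in S$ and $p\in\Omega$.
\end{enumerate}
\end{corollary}

Thus $\JJ\AA=id$ holds on every set with at most one element. On any set with
two distinct elements it is equivalent to LEM, even if it is required only of
topological reductions.

\begin{remark}
The condition in item 2 is weaker than ``$S$ has at most one element or LEM
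holds''. Take the Kripke model with two nodes, and a set $S$ with two elements
at the bottom node which become equal at the top node. If $p$ is not forced at
the bottom, then $p\imp S=\{a\}$ is. So $\JJ\AA=id$ holds on $S$, although
neither disjunct is forced at the bottom.
\end{remark}

\section{Some counterexamples}\label{counterexamples}

\subsection{The closure does not determine the topology}

Corollary~\ref{corollary id} concerns all reductions on a set at once. One
might still hope that a well-behaved topology is the only one with its closure
operator. This cannot be proved for any topology with an inhabited proper open
subset.

\begin{proposition}\label{prop nowhere injective}
Let $\J\in RED(S)$ have an inhabited fixed point $V\neq\J S$. Then $\J$ is the
only reduction with closure $\AA(\J)$ if and only if LEM holds. If $\J$ is
topological, the same is true with ``topological reduction'' in place of
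``reduction''.
\end{proposition}
\begin{proof}
Under LEM the map $\AA$ is injective, by corollary~\ref{corollary id}.
Conversely, let $p\in\Omega$ and apply lemma~\ref{lemma thinning} with $j=id$.
Uniqueness gives $\J^p=\J$. So $V$ satisfies (\ref{eq thinning}), that is,
$p\vee(p\imp\J S\sub V)$. Since $\J S\sub V$ is false, we get $p\vee\neg p$.
\end{proof}

The proposition applies, for instance, to the natural topology of the reals. As
recalled in \cite{CS}, Grayson \cite{grayson} gave a model in which the reals
carry two different topologies with the same closure. Here the space is
arbitrary and the principle involved is identified exactly. Our argument does
not reproduce his model, however, because $\J^p\neq\J$ holds for no $p$.

\subsection{No other map is a duality}

The counterexamples so far refer to particular maps. The next result assumes no
uniformity, and the two sets in it are unrelated.

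\begin{proposition}\label{prop no duality}
Let $\GG:SAT(S)\to RED(T)$ send all meets to joins. If $\GG(\A)T$ is inhabited
for some $\A$, then LEM holds.
\end{proposition}
\begin{proof}
Since $id=id\wedge\A$, we have $\GG(\A)\sub\GG(id)$. So there is some
$t\in\GG(id)T$. For $p\in\Omega$, consider the saturations
$$\B_pU=\{x\in S\ |\ p\imp x\in U\}\qquad\textrm{and}\qquad
\B'_pU=U\cup S|_p .$$
Their meet is $id$. Joins of reductions are pointwise, so $t\in\GG(\B_p)T$ or
$t\in\GG(\B'_p)T$.

The saturation $\B_p$ is the meet of the family with constant value $id$
indexed by the set $p$. Hence $\GG(\B_p)T=(\GG(id)T)|_p$, and the first
alternative gives $p$. If $p$ holds, then $\B'_p$ is the empty meet $\top$, and
so $\GG(\B'_p)=\bot$. Hence the second alternative gives $\neg p$.
\end{proof}

\begin{corollary}
Each of the following implies LEM:
\begin{enumerate}
\item $T$ is inhabited and there is an order-reversing isomorphism between
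$SAT(S)$ and $RED(T)$;
\item there are maps $\FF:RED(T)\to SAT(S)$ and $\GG:SAT(S)\to RED(T)$ such
that $\FF(\J)\sub\A\Leftrightarrow\GG(\A)\sub\J$, and some $\GG(\A)T$ is
inhabited.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases the map from $SAT(S)$ to $RED(T)$ sends meets to joins. In the
first case it takes the value $id$, and $id\,T=T$ is inhabited.
\end{proof}

Item 1 is an analogue, for operators, of the fact that $\Omega$ can be
isomorphic to its opposite only under LEM (see \cite{CKM}). Item 2 shows that
the direction of the inclusions in definition~\ref{def uniform} is the only one
available constructively.

\section{The limits of the predicative construction}\label{section predicative}

We now work in the constructive set theory CZF \cite{AR}, where $\Omega$ is only
a class. An operator on $S$ is a definable map, possibly with parameters, from
subsets of $S$ to subsets of $S$. Statements about all operators are read as
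schemes. We say that $\AA(\J)$ \emph{exists} if some formula defines a
saturation which is compatible with $\J$ and contains every saturation
compatible with $\J$; similarly for $\JJ(\A)$. A proposition is \emph{small} if
it is equivalent to $0\in p$ for some set $p\sub1$.

\subsection{One quantifier over truth values}

The formula in proposition~\ref{prop Galois} allows us to say exactly what is
needed to construct $\AA$. Let $a\neq b$. For a monotone operator $f$ on $1$,
put
$$\J_fV\stackrel{def}{=}\{x\in V\ |\ x=a\imp f(b\in V)\}
\qquad(V\sub\{a,b\}).$$
This is a reduction, because $b\in\J_fV$ is equivalent to $b\in V$.

\begin{proposition}\label{prop small}
Over CZF, the following schemes are equivalent:
\begin{enumerate}
\item $\AA(\J)$ exists for every reduction on every set;
\item $\AA(\J)$ exists for every reduction on $\{a,b\}$;
\item for every monotone operator $f$ on $1$, the proposition
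$(\forall q\sub1)(fq\imp q)$ is small.
\end{enumerate}
\end{proposition}
\begin{proof}
(1$\imp$2) is trivial.

(2$\imp$3) Let $\B=\AA(\J_f)$. We show that $a\in\B\{b\}$ if and only if
$f\sub id$. Assume $a\in\B\{b\}$ and $fq$. Then $\{a\}\cup\{b\}|_q$ is fixed by
$\J_f$ and overlaps $\B\{b\}$. By compatibility it overlaps $\{b\}$, and so $q$
holds. Conversely, assume $f\sub id$. Then every fixed point of $\J_f$ which
contains $a$ contains $b$. So the saturation $\A U=U\cup\{a\}|_{b\in U}$ is
compatible with $\J_f$, and $a\in\A\{b\}\sub\B\{b\}$.

(3$\imp$1) For $\J\in RED(S)$ and $U\sub S$, consider the class
$$\B U=\{x\in S\ |\ (\forall V\sub S)(x\in\J V\imp U\overlap\J V)\}.$$
Then $x\in\B U$ is equivalent to $(\forall q\sub1)(x\in\J(-_qU)\imp q)$. For
one direction take $V=-_qU$. For the other, take $q=(U\overlap\J V)$ and note
that $\J V\sub\J(-_qU)$. Now $q\mapsto(x\in\J(-_qU))$ is a monotone operator on
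$1$. So $x\in\B U$ is small for every $x$, by 3, and $\B U$ is a set by
Replacement and Bounded Separation. By its definition, $\B$ is monotone,
contains $id$, is compatible with $\J$ and contains every saturation compatible
with $\J$. Compatibility gives $\B\B\sub\B$.
\end{proof}

\subsection{A proposition which is not provably small}

Let $\sigma$ be the proposition $(\forall p\sub1)(\neg\neg p\imp p)$, which
expresses excluded middle for bounded formulas. Lubarsky \cite{lubarsky} built
a Kripke model of CZF whose nodes are the ordinals and whose sets are
eventually constant. His model satisfies full Separation, so every proposition
is small in it. We add one last node above all the ordinals, at which no set is
allowed to change. Then $\sigma$ first becomes true at that node, which no
small proposition can do. We present the model in Heyting-valued form.

\begin{lemma}\label{lemma model}
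If ZFC is consistent, then CZF does not prove that $\sigma$ is small.
\end{lemma}
\begin{proof}
We reason in ZFC. Let $L$ be the class of ordinals followed by two new elements
$\infty<\never$. The value $\val\varphi\in L$ is to be the first stage at which
$\varphi$ holds. So truth is $0$ and falsity is $\never$. Conjunction and
$\forall$ are interpreted by suprema. Disjunction and $\exists$ are interpreted
by minima, with $\min\emptyset=\never$. Implication is interpreted by
$(\alpha\to\beta)=0$ if $\beta\leq\alpha$, and $(\alpha\to\beta)=\beta$
otherwise. Then
$$(\alpha\to\beta)\leq\gamma\quad\Longleftrightarrow\quad
\beta\leq\max(\alpha,\gamma).$$
So $L$, with the reverse order, is a Heyting algebra in which definable
subclasses have meets and joins. The supremum of an unbounded class of ordinals
is $\infty$.

A \emph{name} is, recursively, a set of pairs $(\alpha,z)$ where $z$ is a name
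and $\alpha$ is an \emph{ordinal}. Variables range over names, and
\begin{eqnarray*}
\val{x\in y} & = & \min\{\max(\alpha,\val{x=z})\ |\ (\alpha,z)\in y\},\\
\val{x=y} & = & \sup\big(\{\alpha\to\val{z\in y}\ |\ (\alpha,z)\in x\}\cup
\{\alpha\to\val{z\in x}\ |\ (\alpha,z)\in y\}\big).
\end{eqnarray*}
These are the usual clauses of a Heyting-valued universe
\cite{grayson models,gambino}. The usual inductions on names involve only the
components of the given names, and so they apply unchanged. They show that
intuitionistic logic with equality, Extensionality and Set Induction have value
$0$, and that
$$\val{\forall x\in u\ \varphi(x)}=\sup_{(\alpha,z)\in u}
(\alpha\to\val{\varphi(z)}),\qquad
\val{\exists x\in u\ \varphi(x)}=\min_{(\alpha,z)\in u}
\max(\alpha,\val{\varphi(z)}).$$
A supremum of a \emph{set} of values other than $\infty$ is not $\infty$.
Hence, by induction, \emph{no bounded formula has value $\infty$}.

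We check the remaining axioms. Pairing is witnessed by $\{(0,x),(0,y)\}$, and
Union by $\{(\max(\alpha,\beta),z)\ |\ (\alpha,y)\in x,\ (\beta,z)\in y\}$.
Infinity is witnessed by $\check\omega$, where
$\check u=\{(0,\check v)\ |\ v\in u\}$. For Bounded Separation take
$$\{(\max(\alpha,\val{\varphi(z)}),z)\ |\ (\alpha,z)\in u,\
\val{\varphi(z)}\neq\never\}.$$
This is a name because $\val{\varphi(z)}\neq\infty$.

For Strong Collection, let
$\gamma=\val{\forall x\in u\,\exists y\,\varphi(x,y)}$. We may suppose that
$\gamma\neq\never$. Since minima in $L$ are attained, we can choose for each
$(\alpha,x)\in u$ a name $y=h(\alpha,x)$ with
$\val{\varphi(x,y)}\leq\max(\alpha,\gamma)$. Put
$$d_h=\{(\alpha,h(\alpha,x))\ |\ (\alpha,x)\in u\}.$$
By the clauses for bounded quantifiers, both
$\forall x\in u\,\exists y\in d_h\,\varphi$ and
$\forall y\in d_h\,\exists x\in u\,\varphi$ have value at most $\gamma$.

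For Subset Collection, given $u$ and $v$, let $c$ be the set of all pairs
$(0,d_h)$ where $h$ is a function from the set $u$ to the set of second
components of elements of $v$. For any name $t$, if
$\gamma=\val{\forall x\in u\,\exists y\in v\,\varphi(x,y,t)}\neq\never$, then
the function $h$ above can be chosen of this kind. So $c$ is as required. Thus
all theorems of CZF have value $0$.

We now compute $\val\sigma$. For every name $p$, the value of $\check0\in p$ is
an ordinal or $\never$. In both cases the value of
$\neg\neg(\check0\in p)\imp\check0\in p$ is an ordinal. For
$p=\{(\alpha,\check0)\}$ this value is $\alpha$, while
$\val{p\sub\check1}=0$. Hence $\val\sigma=\infty$.

So $\val{\check0\in p}\neq\val\sigma$ for every name $p$. An equivalence
between formulas with different values has the larger of the two as its value.
Therefore $\val{\exists p\,(\check0\in p\Leftrightarrow\sigma)}\geq\infty$, and
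this sentence is not a theorem of CZF.
\end{proof}

\begin{proposition}
If ZFC is consistent, then CZF proves neither the existence of
$\JJ(\neg\neg)$ on the set $1$, nor the existence of $\AA(\J_{\neg\neg})$ for
the topological reduction $\J_{\neg\neg}$ on $\{a,b\}$.
\end{proposition}
\begin{proof}
By lemma~\ref{lemma model}, it is enough to show that either existence
statement makes $\sigma$ small. For the second, this is the step (2$\imp$3) of
proposition~\ref{prop small} with $f=\neg\neg$.

For the first, let $\J=\JJ(\neg\neg)$. We claim that $0\in\J1$ is equivalent to
$\sigma$. If $0\in\J1$ and $\neg\neg p$ holds, then $\neg\neg p\overlap\J1$. So
$p\overlap\J1$ by compatibility, and $p$ holds. Conversely, $\sigma$ makes
$\neg\neg$ compatible with $id$. Then $id\sub\J$, and hence $0\in\J1$.
\end{proof}

Hence some restriction on the operators, such as representability or inductive
generation in \cite{CS}, is unavoidable in CZF. This concerns the nucleus $id$.
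For $j=\neg\neg$ the saturation $\AA_j(\J)=-\J-$ always exists in CZF, and we
do not know whether $\JJ_j(\A)$ does.

\end{document}
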